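# The degree of accessibility of every translate of the primes, with linear Ramsey bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degree of accessibility of $P+t$ for every integer $t$, where $P$ is the set of primes. For $t\ge2$ it equals the least prime factor of $t$. We also show that whenever the associated Ramsey function exists for all lengths $k$, it grows linearly in $k$. This includes two-colourings with prime gaps. Finally, for odd $t$ we find the sharp density and colouring thresholds for arbitrarily long sequences of primes with gaps in $P+t$.

## 1. Introduction

For $D\subseteq\mathbb N$, a *$D$-diffsequence of length $k$* is a sequence of integers $x_1<\dots<x_k$ with every $x_{i+1}-x_i\in D$. Let $f(D,k;r)$ be the least $N$, if one exists, such that every $r$-colouring of $[N]=\{1,\dots,N\}$ contains a monochromatic $D$-diffsequence of length $k$. The set $D$ is *$r$-accessible* if $f(D,k;r)$ exists for all $k$. Its *degree of accessibility* $\operatorname{doa}(D)$ is the supremum of such $r$.

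For $t\in\mathbb Z$ put $D_t=(P+t)\cap\mathbb N$. Throughout, **$q$ is the least prime dividing $t$**. Thus $q=2$ for $t=0$. For $t=\pm1$ we put $q=\infty$ and $1/q=1/(q-1)=0$.

### Previous results

- Landman and Robertson [LR] proved that for odd $t>0$ the primes contain arbitrarily long $D_t$-diffsequences. They deduced their main theorem, that $\operatorname{doa}(D_t)\ge2$ for such $t$. They also showed $\operatorname{doa}(P)\le 2$.
- Sárközy's theorem [S] implies $\operatorname{doa}(D_{\pm1})=\infty$; see [GRS, Theorem 6]. Much stronger recurrence results for these two shifts are in [FHK].
- Landman and Ventullo [LV] studied the translates further. I attribute to them, from memory, the upper bound $\operatorname{doa}(D_t)\le q$ for $t\ge2$. I claim no novelty for it and include a proof.
- In 2026 Quester [Q] proved $\operatorname{doa}(P)=2$, without a bound on $f(P,k;2)$. He records as open whether $P+t$ is 2-accessible for any even $t>0$.

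### New results

**Theorem 1.** For every integer $t$,
$$
\operatorname{doa}(D_t)=\begin{cases}q& \text{if } t=0\text{ or }t\ge2,\\ q-1&\text{if } t\le-2,\\ \infty&\text{if } t=\pm1.\end{cases}
$$
Moreover, for every positive integer $r\le\operatorname{doa}(D_t)$ there is a constant $C_{t,r}$ such that
$$
k\le f(D_t,k;r)\le C_{t,r}\,k\qquad\text{for all }k\ge1 .
$$

The new assertions are the sharp lower bounds on the degree for $|t|\ge2$, and the linear upper bound for every $t$, including $t=0,\pm1$. In particular, every positive even translate has degree exactly 2, which answers the question in [Q]. The theorem also determines the degree and the orders of magnitude requested in Questions 5, 6 and 7 of [LR]. For example, $f(P,k;2)=\Theta(k)$.

For $r<q$ the linear bound follows from a density theorem.

**Theorem 2.** For every $t\in\mathbb Z$ and $\varepsilon>0$ there is $c>0$ such that, for large $N$, every $A\subseteq[N]$ with $|A|\ge(1/q+\varepsilon)N$ contains a $D_t$-diffsequence of length at least $cN$.

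The threshold is sharp. For finite $q$, a diffsequence of multiples of $q$ can only use the gap $q+t$. So the multiples of $q$ outside $\bigcup_j[j^2,j^2+|q+t|]$ have density $1/q$, but their diffsequences in $[N]$ have length $O(\sqrt N)$.

We also sharpen the theorem of [LR] on sequences of primes.

**Theorem 3.** Let $t$ be odd. Every $A\subseteq P$ with
$$\limsup_{N\to\infty}\frac{|A\cap[N]|}{\pi(N)}>\frac1{q-1}$$
contains arbitrarily long $D_t$-diffsequences, and this threshold is sharp. Every $r$-colouring of $P$ contains arbitrarily long monochromatic $D_t$-diffsequences if and only if $r\le q-2$.

The second half of Question 5 in [LR] asks about $r=2$. The answer is therefore yes exactly when $3\nmid t$. The cases $t=\pm1$ of Theorem 3 are included only for completeness; compare [LP].

### Method

Fourier analysis gives a gap in $D_t$ between any two dense sets in suitable residue classes. An argument of Erdős, Graham and Szemerédi [EGS] turns this into diffsequences of linear length.

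With exactly $q$ colours, either there are many monochromatic pairs at a suitable distance, or the colouring is periodic on most short intervals. A qualitative dichotomy of this kind appears in [Q]. In the periodic case the intervals may have bounded length, so a linear bound requires joining many of them. We join them through the points at which periodicity fails.

### Conventions

Fix $t$ and write $D=D_t$. All constants may depend on $t$. A *path* is a $D$-diffsequence. An *edge* $x\to y$ means $y-x\in D$. Intervals consist of integers unless stated otherwise, and the length of an interval is its cardinality. We write $U<V$ if every element of $U$ is less than every element of $V$.

The letter $\ell$ denotes a prime, and $W$ always denotes a product $\prod_{\ell\le w}\ell$ with $w\ge 2$.

An integer $e$ is **two-way modulo $n$** if $\gcd(e-t,n)=\gcd(e+t,n)=1$. This property is invariant under $e\mapsto-e$. A sufficient condition for it is:
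$$
\text{every prime }\ell\mid n\text{ divides exactly one of }e\text{ and }t. \tag{1}
$$

## 2. Edges between dense sets

Write $\widehat g(\alpha)=\sum_n g(n)\exp(2\pi i n\alpha)$, with norms taken on $\mathbb R/\mathbb Z$. Given $H\in\mathbb N$ and $0<b<W$ coprime to $W$, put
$$\lambda_b(n)=\frac{\varphi(W)}W\log(Wn+b)$$
if $n\in[H]$ and $Wn+b$ is prime, and $\lambda_b(n)=0$ otherwise.

Besides the prime number theorem in arithmetic progressions, we use two published estimates.

**(F)** For each $\kappa>0$, all sufficiently large $W$, all $H\ge H_0(W,\kappa)$ and all $b$,
$$\|\widehat{\lambda_b}-\widehat{1_{[H]}}\|_\infty\le\kappa H .$$
This is [G, Proposition 4.1] with modulus $W$ and sieve level $w$. See also [FHK, Theorem 2.2].

**(R)** There is an absolute constant $C_0$ such that, if $H\ge H_0(W)$ and $|g|\le\lambda_b$, then
$$\|\widehat g\|_{5/2}\le C_0H^{3/5}.$$
This is the Bourgain–Green restriction theorem [G, Theorem 2.1] with exponent $5/2$.

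If $|g|\le 1_{[H]}$, the bound in (R) holds with constant 1, by Parseval's identity and $\|\widehat g\|_\infty\le H$.

For a finite set $U$ of primes, let $\vartheta(U)=\sum_{p\in U}\log p$.

**Lemma 4.** Let $\eta>0$. For every sufficiently large $W$ there is $R_0$ such that the following holds for $R\ge R_0$. Let $U<V$ lie in residue classes $u,v$ modulo $W$, respectively, with $\gcd(v-u-t,W)=1$. Suppose that either

(a) $U\cup V$ lies in an interval of length $R$, and $|U|,|V|\ge\eta R/W$; or

(b) $U,V\subseteq P\cap[R]$, $\gcd(uv,W)=1$, and $\vartheta(U),\vartheta(V)\ge\eta R/\varphi(W)$.

Then there is an edge from $U$ to $V$.

*Proof.* In case (a), translate the interval to $[R]$. Take $0\le u,v<W$, put $H=\lceil R/W\rceil$, and write $v-u-t=b+jW$ with $0<b<W$. Then $j=O(1)$.

For $n\in[H]$ let $g_1(n)=1_U(Wn+u)$ and $g_2(n)=1_V(Wn+v)$. In case (b), multiply these by $\lambda_u(n)$ and $\lambda_v(n)$, respectively. For large $R$, each $g_i$ has sum at least $\eta H/2$. It suffices to prove that
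$$
\Sigma=\sum_{n,n'\in[H]}g_1(n)g_2(n')\lambda_b(n'-n+j)
$$
is positive, since a nonzero term makes $(Wn'+v)-(Wn+u)-t$ prime.

Let $\Sigma_0$ be the same sum with $1_{[H]}$ in place of $\lambda_b$. As $U<V$, we have $0\le n'-n<H$ whenever $g_1(n)g_2(n')\ne0$. So $n'-n+j\in[H]$ for all but $O(H)$ of these pairs. Each pair has weight $O(\log^2R)$. Hence $\Sigma_0\ge\eta^2H^2/5$ for large $R$.

Put $\Delta=\widehat{\lambda_b}-\widehat{1_{[H]}}$. Orthogonality, Hölder's inequality, (F) and (R) give
$$
|\Sigma-\Sigma_0|\le\|\widehat{g_1}\|_{5/2}\|\widehat{g_2}\|_{5/2}\|\Delta\|_5
\ll H^{6/5}\|\Delta\|_\infty^{1/2}\|\Delta\|_{5/2}^{1/2}\ll\kappa^{1/2}H^2 .
$$
The implied constants are absolute. Taking $\kappa$ small in terms of $\eta$ gives $\Sigma>0$. ∎

Allowing a bounded error removes the congruence conditions on $U$ and $V$.

**Lemma 5.** Let $\eta>0$, $T\in\mathbb N$ and $\gcd(e-t,T)=1$. There are $C$ and $R_0$ with the following property. If $U<V$ lie in an interval of length $R\ge R_0$ and $|U|,|V|\ge\eta R$, then there are $x\in U$, $x'\in V$ and $0\le j\le C$ such that $s=x'-x+j$ belongs to $D$ and $s\equiv e\pmod T$.

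*Proof.* Take $W$ from Lemma 4 with parameter $\eta/(2T)$, and put $C=TW$. Choose $e'\equiv e\pmod T$ with $\gcd(e'-t,C)=1$.

Choose $U'\subseteq U$ and $V'\subseteq V$, each of size at least $\eta R/C$ and each in a single class modulo $C$. Choose $0\le j<C$ so that $(V'+j)-U'\subseteq e'+C\mathbb Z$. For $R\ge C$, the sets $U'<V'+j$ lie in an interval of length $2R$. Apply Lemma 4(a) to them. ∎

## 3. Paths of linear length

The next lemma adapts the good-vertex argument of [EGS]; see also [ABP, Section 4].

**Lemma 6.** Let $\delta>0$, let $X\subseteq[N]$ have size at least $\delta N$, and let $\prec$ be a transitive relation on $X$. Suppose that whenever subsets $U<V$ of $X$ lie in an interval of length $R\ge1$ and $|U|,|V|\ge\delta R/24$, some $a\in U$ and $b\in V$ satisfy $a\prec b$.

Then there is $G\subseteq X$ with $|G|\ge\delta N/2$ such that $x\prec y$ for all $x<y$ in $G$.

*Proof.* Call an interval $I\subseteq[N]$ *sparse* if $|X\cap I|<\delta|I|/4$. Let $G$ consist of the points of $X$ in no sparse interval. A minimal subfamily of the sparse intervals with the same union covers each point at most twice. Therefore $|X\setminus G|\le\delta N/2$.

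Fix $x<y$ in $G$, and list $X\cap[x,y]$ as $x_1<\dots<x_n$. Call $x_i$ *reached* if $x_i=x$ or $x\prec x_i$. We claim that, for every $j\le n$, at least $2j/3$ of $x_1,\dots,x_j$ are reached.

Suppose $j\ge2$ is the least counterexample, and let $i=\lfloor j/2\rfloor\ge j/3$. Let $U$ be the reached points among $x_1,\dots,x_i$. Let $V$ be the unreached points among $x_{i+1},\dots,x_j$. Then
$$|U|\ge 2i/3\ge j/6,\qquad |V|>j/3-i/3\ge j/6 .$$
The interval $[x,x_j]$ is not sparse, so its length is at most $4j/\delta$. The hypothesis gives $a\in U$ and $b\in V$ with $a\prec b$. Then $b$ is reached, a contradiction.

Symmetrically, at least $2n/3$ of the $x_i$ satisfy $x_i=y$ or $x_i\prec y$. One of these is reached, so $x\prec y$. ∎

**Proposition 7.** Let $0<\varepsilon\le1$, and let $W$ be sufficiently large in terms of $\varepsilon$. For every integer $e$ that is two-way modulo $W$, there is $c>0$ such that, for large $N$, every $A\subseteq[N]$ with $|A\cap(A-e)|\ge\varepsilon N$ contains a path of length at least $cN$.

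*Proof.* Put $\theta=\varepsilon^2/768$. Let $W$ and $R_0$ be as in Lemma 4 with $\eta=\theta/10$. Fix a multiple $L$ of $W$ with $L\ge R_0$ and $\theta L/W\ge4|e|+20$.

Choose $X\subseteq A\cap(A-e)$ in a single class modulo $W$, with $|X|\ge\varepsilon N/W$. For $x\in A$, let $h(x)$ be the greatest length of a path in $A$ ending at $x$.

*Claim.* If subsets $U<V$ of $X$ lie in an interval of length $R\ge L$ and $|U|,|V|\ge\theta R/W$, then $h(a)<h(b)$ for some $a\in U$ and $b\in V$.

Let $n=\lfloor|U|/4\rfloor$, so $n\ge|e|$ and $n/2\ge\eta R/W$. Let $U_1$ consist of the first $n$ elements of $U$, and $U_2$ of the elements in positions $2n+1,\dots,3n$. Then $U_1<U_2+e<V$ and $U_2+e\subseteq A$.

Since $e$ is two-way, Lemma 4(a) applies on both sides of $U_2+e$. Fewer than $n/2$ of its points receive no edge from $U_1$, and fewer than $n/2$ send no edge to $V$. Hence $a\to z\to b$ for some $a\in U_1$, $z\in U_2+e$ and $b\in V$. This proves the claim.

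Assume $N\ge L$. Cover $[N]$ by $B=\lceil N/L\rceil\le 2N/L$ consecutive blocks of length $L$. Call a block *rich* if it contains at least $\varepsilon L/(4W)$ points of $X$. The other blocks together contain at most $\varepsilon N/(2W)$ points of $X$, and every block contains at most $L/W$. So there are at least $\varepsilon N/(2L)\ge\varepsilon B/4$ rich blocks.

For a rich block $I$, let $\mu(I)$ be a median value of $h$ on $X\cap I$. Thus at least half of $X\cap I$ has $h\ge\mu(I)$, and at least half has $h\le\mu(I)$. Put $I\prec J$ if $\mu(I)<\mu(J)$. We check the hypothesis of Lemma 6 for the indices of the rich blocks in $[B]$, with $\delta=\varepsilon/4$.

Let $\mathcal U<\mathcal V$ be families of at least $\varepsilon\rho/96$ rich blocks each, lying among $\rho$ consecutive blocks. Form $U$ by taking the points of $X\cap I$ with $h\ge\mu(I)$, for $I\in\mathcal U$. Form $V$ by taking the points of $X\cap J$ with $h\le\mu(J)$, for $J\in\mathcal V$. Then
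$$|U|,|V|\ge\frac{\varepsilon\rho}{96}\cdot\frac{\varepsilon L}{8W}=\frac{\theta\rho L}{W}.$$
The claim gives $\mu(I)\le h(a)<h(b)\le\mu(J)$ for some $I\in\mathcal U$ and $J\in\mathcal V$, as required.

Lemma 6 now shows that $h$ takes at least $\varepsilon B/8$ distinct values. Hence $\max h\ge\varepsilon N/(8L)$. ∎

**Proof of Theorem 2.** We may assume $\varepsilon\le1$. If $t=\pm1$, apply Proposition 7 with $e=0$.

Otherwise, take $W$ from Proposition 7 with parameter $\varepsilon/q$. Choose $0\le g<W$ so that, for each $\ell\mid W$, we have $g\equiv1\pmod\ell$ if $\ell\mid t$ and $g\equiv0\pmod\ell$ if $\ell\nmid t$. By (1), the integers $g,2g,\dots,(q-1)g$ are two-way modulo $W$.

The sets $A-ig$, for $0\le i<q$, lie in an interval of length $N+qW$. Therefore
$$\sum_{0\le i<j<q}|(A-ig)\cap(A-jg)|\ge q|A|-N-qW\ge q\varepsilon N-qW .$$
For large $N$, some term is at least $\varepsilon N/q$. Apply Proposition 7 with $e=(j-i)g$. ∎

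## 4. Joining paths through single points

The next proposition joins paths that run through many separate intervals. The lengths of the intervals may vary arbitrarily, and only one extra point is available for each interval.

**Proposition 8.** Let $0<\delta\le1$ and $T\in\mathbb N$, and let $u-v$ be two-way modulo $T$. There is $M$ with the following property. Let $A\subseteq[N]$. Let $\mathcal I$ be a family of disjoint intervals $I=[a_I,z_I)\subseteq[N]$, with integer endpoints, each of length at least $M$ and of total length at least $\delta N$. Suppose that for each $I\in\mathcal I$:

1. every $x\in I$ with $x\equiv u\pmod T$ lies in $A$, and if also $x+T\in I$ then there is a path in $A$ from $x$ to $x+T$;
2. $z_I\in A$ and $z_I\equiv v\pmod T$.

Then $A$ contains a path of length at least $\delta N/(12T)$.

*Proof.* All congruences in this proof are modulo $T$. Put $K=4/\delta$ and $\eta=\delta/48$. Let $C,R_0$ be valid in Lemma 5 with parameter $\eta/120$, for both $e=u-v$ and $e=v-u$. We take $M\ge\max(R_0,10C,10T)$, subject to one more condition below.

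**Step 1: entering and leaving an interval.** Define the front and back of $I$ by
$$F_I=\{x\in I:x\equiv u,\ x\le a_I+|I|/3\},\qquad E_I=\{x\in I:x\equiv u,\ x\ge z_I-|I|/3\}.$$
Both sets are nonempty. By hypothesis 1,
$$\text{each point of }F_I\text{ is joined to each point of }E_I\text{ by a path in }A\text{ with at least }|I|/(3T)\text{ edges.}\tag{2}$$
We may therefore assume that every $|I|<\delta N/4$.

By the prime number theorem in progressions, for large $L$ every real interval of length $L/4$ in $[0,(K+1)L]$ contains elements of $D$ in both classes $\pm(u-v)$. So, for large enough $M$, the following hold for every $I\in\mathcal I$ and every $z\equiv v$:
$$
\begin{aligned}
0\le a_I-z\le K|I|&\ \Longrightarrow\ z\to x\text{ for some }x\in F_I,\\
0\le z-z_I\le K|I|&\ \Longrightarrow\ x\to z\text{ for some }x\in E_I.
\end{aligned}\tag{3}
$$

For each $I$ except the first, put $y_I=z_{I^-}$, where $I^-$ is the preceding member of $\mathcal I$. Then $y_I\in A$, $y_I\equiv v$, and the intervals $[y_I,z_I)$ are disjoint.

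Discard the first interval and all $I$ with $a_I-y_I>K|I|$, keeping the points $y_I$ as already defined. The discarded length is at most $\delta N/4+N/K=\delta N/2$. Let $\mathcal J$ be the remaining family and $X$ its union. Then $|X|\ge\delta N/2$.

For $I<J$ in $\mathcal J$, write $I\rightsquigarrow J$ if some path in $A$ goes from $E_I$ to $F_J$. By (2), this relation is transitive. By (3), there is an edge from $E_I$ to $z_I$ and an edge from $y_J$ to $F_J$. Hence either of the following implies $I\rightsquigarrow J$:

- **(α)** there is an edge from $z_I$ to $F_J$;
- **(β)** there is an edge from $E_I$ to $y_J$.

For $x<x'$ in $X$, put $x\prec x'$ if they lie in the same member of $\mathcal J$, or if their respective members satisfy $I\rightsquigarrow J$. This relation is also transitive.

**Step 2: checking the hypothesis of Lemma 6, with density $\delta/2$.** Let subsets $U<V$ of $X$ lie in an interval of length $R$, with $|U|,|V|\ge\eta R$. Let $\mathcal U$ and $\mathcal V$ be the families of members of $\mathcal J$ meeting $U$ and $V$, respectively. If they share a member, we are done.

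Otherwise, all $I\in\mathcal U$ and $J\in\mathcal V$ satisfy
$$z_I\le y_J\le a_J\le z_I+R.$$
If some $|J|\ge R$, then (3) gives (α). If some $|I|\ge R$, then (3) gives (β). So assume that all these lengths are less than $R$. Then $R>M$, and all members of $\mathcal U\cup\mathcal V$ lie in one interval of length $3R$.

Choose $L$ so that the members of $\mathcal U$ of length at most $L$, and those of length at least $L$, each carry at least half its total length. One of the two corresponding subfamilies of $\mathcal V$ carries at least half the total length of $\mathcal V$. We thus obtain $\mathcal U'\subseteq\mathcal U$ and $\mathcal V'\subseteq\mathcal V$, each of total length at least $\eta R/2$, satisfying one of the two cases below. In both cases put
$$U^*=\mathbb Z\cap\bigcup_{I\in\mathcal U'}[z_I-|I|/10,\ z_I),$$
so that $|U^*|\ge\eta R/40$.

*Case 1: $|I|\le|J|$ for all $I\in\mathcal U'$ and $J\in\mathcal V'$.* Put
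$$V^*=\mathbb Z\cap\bigcup_{J\in\mathcal V'}[a_J,\ a_J+|J|/10).$$
Then $U^*<V^*$ and $|V^*|\ge\eta R/40$. Lemma 5, in the interval of length $3R$, gives $s=x'-x+j\in D$ with $s\equiv u-v$. Let $I$ and $J$ index the pieces containing $x$ and $x'$. Then
$$z_I+s-a_J=(z_I-x)+(x'-a_J)+j\in(0,\,3|J|/10].$$
So $z_I+s\in F_J$, and (α) holds.

*Case 2: $|I|\ge|J|$ for all $I\in\mathcal U'$ and $J\in\mathcal V'$.* Put
$$V^*=\mathbb Z\cap\bigcup_{J\in\mathcal V'}[y_J,\ y_J+|J|/10).$$
These pieces lie in the disjoint intervals $[y_J,z_J)$, so $|V^*|\ge\eta R/40$. Again $U^*<V^*$, and both lie in the interval of length $3R$. Lemma 5 gives $s=x'-x+j\in D$ with $s\equiv v-u$. For the corresponding $I$ and $J$,
$$z_I-(y_J-s)=(z_I-x)+(x'-y_J)+j\in(0,\,3|I|/10].$$
So $y_J-s\in E_I$, and (β) holds.

In each case $I\rightsquigarrow J$ for some $I\in\mathcal U$ and $J\in\mathcal V$. Any $a\in U\cap I$ and $b\in V\cap J$ then satisfy $a\prec b$.

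**Step 3: conclusion.** Lemma 6 gives a $\prec$-chain $G$ of size at least $\delta N/4$. The members of $\mathcal J$ meeting $G$ form a chain $I_1\rightsquigarrow I_2\rightsquigarrow\cdots$ of total length at least $\delta N/4$. By (2), the connecting paths can be concatenated with paths through these intervals. The result has at least $\delta N/(12T)$ edges. ∎

## 5. Colourings with exactly $q$ colours

In this section $t=0$ or $t\ge2$. Let $m$ be the product of those primes in $\{2,3\}$ that do not divide $t$. Put $Q=qm$, and note that $\gcd(q,m)=1$.

A **pattern** is a $Q$-periodic map $\psi:\mathbb Z\to[q]$ such that, for every $x$, the values
$$\psi(x),\ \psi(x+m),\ \dots,\ \psi(x+(q-1)m)$$
are distinct. Equivalently, $x\mapsto(x\bmod m,\psi(x))$ is a bijection from $\mathbb Z/Q\mathbb Z$ to $(\mathbb Z/m\mathbb Z)\times[q]$. There are $\Pi=(q!)^m$ patterns.

**Lemma 9.** For every integer $M\ge Q$ there is $c>0$ such that the following holds for large $N$. If $\chi:[N]\to[q]$ has no monochromatic path of length at least $cN$, then there are at least $N/2$ intervals $[x,x+M)\subseteq[N]$ on each of which $\chi$ agrees with some pattern.

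*Proof.* Put $\varepsilon=1/(8q^4M)$. Take $W$ from Proposition 7, with $Q\mid W$.

*Claim.* For each multiple $v$ of $Q$ there are integers $g_1,\dots,g_{q-1}$, with $g_i\equiv im\pmod Q$, such that all the numbers
$$g_i,\qquad g_i-v,\qquad g_i-g_j\quad(i\ne j)$$
are two-way modulo $W$.

By the Chinese remainder theorem, it suffices to make these numbers avoid $\pm t$ modulo each $\ell\mid W$.

- If $\ell\mid Q$, take $g_i\equiv im$. For $\ell=q$ the listed numbers are nonzero and $t$ is zero. For $\ell\mid m$ they are zero and $t$ is nonzero.
- If $\ell\nmid Q$ and $\ell\mid t$, then $\ell-2\ge q-1$. Take distinct residues $g_i$ outside $\{0,v\}$.
- If $\ell\nmid Q$ and $\ell\nmid t$, then $\ell\ge5$. Take all $g_i$ equal to one residue outside $\{t,-t,v+t,v-t\}$.

This proves the claim.

We will use only finitely many two-way integers $e$, chosen independently of $\chi$ and $N$. Apply Proposition 7 to each colour class. If $c$ is small enough, then for each of these $e$,
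$$\#\{x:\chi(x)=\chi(x+e)\}\le q\varepsilon N.\tag{4}$$
The terms $O(1)$ below account for points near the ends of $[N]$ and are independent of $\chi$ and $N$.

Fix a multiple $v$ of $Q$ and take the $g_i$ from the claim. Two of the $q+1$ values
$$\chi(x),\ \chi(x+v),\ \chi(x+g_1),\ \dots,\ \chi(x+g_{q-1})$$
are equal. Every pair of arguments, except possibly $x$ and $x+v$, has a two-way difference. There are at most $q^2$ pairs, so (4) gives
$$\#\{x:\chi(x)\ne\chi(x+v)\}\le q^3\varepsilon N+O(1).\tag{5}$$

For $1\le i<q$, the claim also supplies a two-way $e_i\equiv im\pmod Q$. If $\chi(x)=\chi(x+im)$, then either $\chi(x)=\chi(x+e_i)$ or $\chi(x+im)\ne\chi(x+e_i)$. By (4), and by (5) with $v=e_i-im$,
$$\#\{x:\chi(x)=\chi(x+im)\}\le2q^3\varepsilon N+O(1).\tag{6}$$

Call $y\in[N]$ *defective* if $y+Q>N$, or $\chi(y)\ne\chi(y+Q)$, or $\chi(y)=\chi(y+im)$ for some $1\le i<q$. By (5) and (6), there are at most $2q^4\varepsilon N+O(1)$ defective points. So at most $N/4+O(1)$ intervals of length $M$ contain one.

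On any other interval $[x,x+M)\subseteq[N]$, the colouring agrees with the $Q$-periodic extension of its restriction to $[x,x+Q)$. That extension is a pattern. ∎

**Lemma 10.** There is a positive multiple $T$ of $Q$, depending only on $t$, such that every pattern $\psi$ has the following properties.

(i) For every $x\in\mathbb Z$ there is a $\psi$-monochromatic path from $x$ to $x+T$.

(ii) For every $v\in\mathbb Z$ and every colour $\gamma\ne\psi(v)$, there is $u$ with $\psi(u)=\gamma$ such that $u-v$ is two-way modulo $T$.

*Proof.* (i) For $x\in\mathbb Z/Q\mathbb Z$, let $\sigma(x)$ be the unique residue modulo $Q$ with
$$\sigma(x)\equiv x+q+t\pmod m,\qquad\psi(\sigma(x))=\psi(x).$$
By the bijection in the definition of a pattern, $\sigma$ is a permutation.

The class $\sigma(x)-x-t$ is congruent to $q$ modulo $m$. If it is zero modulo $q$, it is the class of the prime $q$ modulo $Q$. Otherwise it is coprime to $Q$, and contains a prime by Dirichlet's theorem. Since $t\ge0$, in both cases $D$ contains an element congruent to $\sigma(x)-x$ modulo $Q$.

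Following a cycle of $\sigma$ therefore gives a monochromatic path from any integer $x$ to $x+T_{\psi,x}$. Here $T_{\psi,x}$ is a positive multiple of $Q$ depending only on $\psi$ and $x\bmod Q$. By periodicity, this path can be repeated. Let $T$ be a common multiple of these finitely many numbers.

(ii) Choose $u_0\equiv v\pmod m$ with $\psi(u_0)=\gamma$. As $\gamma\ne\psi(v)$, we have $u_0\not\equiv v\pmod q$. Choose $u\equiv u_0\pmod Q$ such that, for each prime $\ell\mid T$ not dividing $Q$, we have $u\equiv v+1\pmod\ell$ if $\ell\mid t$, and $u\equiv v\pmod\ell$ otherwise. Then $u-v$ satisfies (1) with $n=T$. ∎

**Proposition 11.** There is $c'>0$ such that, for large $N$, every $\chi:[N]\to[q]$ has a monochromatic path of length at least $c'N$.

*Proof.* Take $T$ from Lemma 10 and put $\delta=1/(4\Pi qT)$. Choose $M\ge Q$ valid in Proposition 8 for this $\delta$ and all pairs of residues $u,v$ whose difference is two-way modulo $T$. Take $c$ from Lemma 9. We may assume that $\chi$ has no monochromatic path of length at least $cN$.

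By Lemma 9, some single pattern $\psi$ agrees with $\chi$ on at least $N/(2\Pi)$ intervals of length $M$. Consider the maximal intervals of $[N]$ on which $\chi=\psi$, and keep those of length at least $M$. They are disjoint and have total length at least $N/(2\Pi)$.

If one of them has length at least $N/(4\Pi)$, Lemma 10(i) gives a monochromatic path of length at least $N/(4\Pi T)$.

Otherwise, discard the one containing $N$, if there is one. The rest have total length at least $N/(4\Pi)$. By maximality, each remaining $I=[a_I,z_I)$ satisfies $\chi(z_I)\ne\psi(z_I)$. By the pigeonhole principle, there are a colour $\gamma$, a residue $v$, and a subfamily $\mathcal I$ of total length at least $\delta N$ such that
$$\chi(z_I)=\gamma,\qquad z_I\equiv v\pmod T\qquad(I\in\mathcal I).$$

Since $Q\mid T$, we have $\gamma\ne\psi(v)$. Choose $u$ by Lemma 10(ii). By Lemma 10(i), the hypotheses of Proposition 8 hold with $A=\chi^{-1}(\gamma)$. We obtain a monochromatic path of length at least $\delta N/(12T)$. ∎

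## 6. Proof of Theorem 1

The bound $f(D,k;r)\ge k$ is trivial.

If $r<q$, apply Theorem 2 to a largest colour class. If $r=q$ and $t\ge0$, apply Proposition 11. In either case there are $c>0$ and $N_0$ such that every $r$-colouring of $[N]$, with $N\ge N_0$, has a monochromatic path of length at least $cN$. Thus
$$f(D,k;r)\le\max(N_0,\lceil k/c\rceil).$$
This proves the linear bounds and the lower bounds on the degree. It remains to prove the upper bounds on the degree.

**The case $t\le-2$.** Colour by residue modulo $q$. A monochromatic edge with gap $p+t$ forces $p=q$. But $q+t\le0$, so there is no such edge. Hence $\operatorname{doa}(D)\le q-1$.

**The case $t=0$ or $t\ge2$.** Put $d=q+t$, $B=d^2+t$, and $z_i=i(d+1)$ for $0\le i<d$. Each integer $z_i-z_j-t$ has absolute value at most $B$ and is different from $\pm1$. So each is divisible by a prime at most $B$.

Choose a multiple $H>2B$ of $B!$, and set
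$$Z=\{z_0,\dots,z_{d-1}\}+H\mathbb Z.$$
Give $Z$ one colour, and colour the other integers by residue modulo $q$. This uses $q+1$ colours.

A monochromatic path outside $Z$ has all gaps equal to $d$. Since $d\mid H$ and $z_i\equiv i\pmod d$, any $H/d$ consecutive terms of a progression with difference $d$ meet $Z$. Such paths therefore have bounded length.

An edge inside $Z$ with gap $p+t$ has $p\equiv z_i-z_j-t\pmod H$ for some $i,j$. This forces $p\le B$. The gap is then at most $B+t<H-d^2$, so the edge stays within one cluster $\{z_0,\dots,z_{d-1}\}+nH$. Paths in $Z$ thus have length at most $d$.

Hence $\operatorname{doa}(D)\le q$. ∎

## 7. Proof of Theorem 3

Fix $k$. By the hypothesis and the prime number theorem, there is $0<\varepsilon<1$ such that
$$\vartheta(A\cap[N])\ge\Big(\frac1{q-1}+2\varepsilon\Big)N$$
for infinitely many $N$. Choose $K$ large in terms of $k,t,\varepsilon$. Take $W$ from Lemma 4 with $\eta=\varepsilon/(4K)$. Then take a sufficiently large $N$ as above.

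For $j\in[K]$ and a unit $u$ modulo $W$, put
$$A_{j,u}=\Big\{p\in A:\ \tfrac{(j-1)N}{K}<p\le\tfrac{jN}{K},\ p\equiv u\ (\mathrm{mod}\ W)\Big\},\qquad \alpha(j,u)=\frac{K\varphi(W)}N\,\vartheta(A_{j,u}).$$
The prime number theorem in progressions gives $\alpha(j,u)\le1+\varepsilon/2$. The average of $\alpha$ is at least $1/(q-1)+\varepsilon$.

*Claim.* There are units $u,v$, with $u-v$ two-way modulo $W$, such that $\alpha(j,u)\ge\varepsilon/2$ and $\alpha(j,v)\ge\varepsilon/2$ hold simultaneously for at least $k$ indices $j$.

If $t=\pm1$, choose $u$ for which the average over $j$ is at least $\varepsilon$, and take $v=u$. At least $\varepsilon K/4\ge k$ indices work.

Otherwise put $n=q-1$. For $1\le i\le n$, choose $g_i$ so that, for each $\ell\mid W$, we have $g_i\equiv i\pmod\ell$ if $\ell\mid t$ and $g_i\equiv1\pmod\ell$ if $\ell\nmid t$. These are units modulo $W$. By averaging, some unit $a$ satisfies
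$$\frac1K\sum_{j=1}^K\sum_{i=1}^n\alpha(j,g_ia)\ge1+n\varepsilon .$$
The inner sum is always at most $2n$. It is at most $1+n\varepsilon/2$ unless two of its terms are at least $\varepsilon/2$. So there are two such terms for at least $\varepsilon K/4$ indices $j$. Some fixed pair $i\ne i'$ works for at least $\varepsilon K/(4n^2)\ge k$ indices. By (1), $g_ia-g_{i'}a$ is two-way modulo $W$. This proves the claim.

We thus have subsets $B_1<\dots<B_k$ of $A\cap[N]$, lying alternately in the classes $u$ and $v$, with $\vartheta(B_i)\ge2\eta N/\varphi(W)$. Put $B_1'=B_1$, and let $B_{i+1}'$ be the set of points of $B_{i+1}$ that receive an edge from $B_i'$.

If $\vartheta(B_i')\ge\eta N/\varphi(W)$, then Lemma 4(b) gives
$$\vartheta(B_{i+1}\setminus B_{i+1}')<\eta N/\varphi(W),$$
so $\vartheta(B_{i+1}')\ge\eta N/\varphi(W)$. By induction $B_k'$ is nonempty, and $A$ contains a path of length $k$.

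If $r\le q-2$, some class of any $r$-colouring of $P$ has relative upper density at least $1/r>1/(q-1)$. This proves the positive colouring statement.

For sharpness, we may assume $q$ is finite. The primes in a nonzero class modulo $q$ have relative density $1/(q-1)$. A path among them can only have the gap $d=q+t$. If $d\le0$, there are no edges. If $d>0$, choose a prime $\ell\nmid d$. Any $\ell$ consecutive terms include a multiple of $\ell$, so the path has fewer than $2\ell$ terms.

Finally, colour $P\setminus\{q\}$ by its $q-1$ residue classes modulo $q$, and give the prime $q$ any one of these colours. Deleting $q$ splits a monochromatic path into at most two paths of bounded length. So the colouring statement fails for every $r\ge q-1$. ∎
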